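\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\TOrder}{\tilde{\mathcal{O}}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\OCC}{\textbf{OCC}}
\newcommand{\FRC}{\textbf{FRC}}
\newcommand{\dE}{d_{\mathrm{E}}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\dn}{\mathrm{down}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cont}{\mathrm{cont}}
\def\dd{\mathinner{.\,.}}

\title{String Correction Under Edit Distance:\\ Counting in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a string $W$ of length $n$ and a language $\Lang$, the correction problem asks for the edit distance from $W$ to a closest string of $\Lang$. String sanitization under edit distance is one instance of it. Correction takes linear time for a fixed regular language, but the known algorithms become quadratic once the description of $\Lang$ is allowed to count. They take $\Order(n^2)$ time for a one-counter language [Wagner and Seiferas, SIAM J.\ Comput.\ 1978], and $\Order(nmk)$ time for a regular expression of size $m$ with unnested repetitions bounded by $k$. We obtain:
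\begin{itemize}
\item An exact $\TOrder(n^{1.5})$-time randomized algorithm for every nondeterministic one-counter language. It reports the distances of all prefixes of $W$.
\item A linear-time reduction from monotone min-plus convolution to this task, for one fixed language. The two problems have the same complexity up to a logarithmic factor.
\item An exact $\Order(nm^4\log^3(mk))$-time deterministic algorithm for regular expressions with unnested repetitions. This is linear in $n$ and polynomial in the written length of the expression.
\end{itemize}
Both algorithms tabulate, for each dyadic interval of $W$, the cost of an alignment as a function of its effect on the counter. Edit operations give these functions a special shape. Pumping lets us assume that they have bounded differences, and for repetitions an exchange argument makes them nearly convex after a change of coordinates.
\end{abstract}

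\section{Introduction}\label{sec:intro}

Suppose that a service wants to publish a log in which sessions are opened and closed. Some patterns of events are confidential and must not appear. The published log must also remain plausible: it may never close more sessions than it has opened, and it must close all of them in the end. Among the logs that meet these conditions, the service wants one that differs least from the true log. A finite automaton can check the first condition. The second needs a counter.

In general, we are given a string $W$ of length $n$ and a language $\Lang$ of admissible strings, and we seek the least number of insertions, deletions and substitutions that move $W$ into $\Lang$. This is the \emph{correction} problem, also called language edit distance.

\begin{example}\label{ex:log}
Let $\Lang$ consist of the balanced strings over \texttt{o} (open) and \texttt{c} (close) that avoid the sensitive pattern \texttt{ooo}, and let $W=\texttt{ooococcc}$. One edit suffices to hide the pattern, but every single edit destroys the balance. The string \texttt{oococc} is in $\Lang$, so the distance is $2$.
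\end{example}

In the sanitization problem of Bernardini et al.~\cite{Bernardini}, $\Lang$ is given by a regular expression that is large because it spells out bounded repetitions and many overlapping substrings of $W$. Mieno, Pissis, Stougie and Sweering~\cite{Mieno} avoided paying for this size by tabulating parts of the dynamic programming (DP) table along dyadic intervals. They suggested that such techniques could be useful for other problems on regular expressions and context-free grammars. We pursue this suggestion for languages that count, in the setting of a short description and a long string.

The classical bounds are as follows. Correction takes $\Order(n)$ time for a fixed regular language~\cite{Wagner} and $\Order(nm)$ time for a regular expression of size $m$~\cite{MyersMiller}. For a fixed context-free language, the cubic bound of Aho and Peterson~\cite{AhoPeterson} has been improved using fast matrix multiplication~\cite{BGSV,CDXZ}, but these algorithms take at least quadratic time. Between the two classes lie the one-counter languages. Wagner and Seiferas~\cite{WagnerSeiferas} corrected strings into them in $\Order(n^2)$ time in 1978, extending the quadratic recognition algorithm of Greibach~\cite{Greibach}. We are not aware of any later polynomial improvement.

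\paragraph*{Our Results and Techniques}
We write \OCC{} (\textbf{O}ne-\textbf{C}ounter \textbf{C}orrection) for the problem of computing the distance of every prefix of $W$ to a fixed one-counter language. Applied to $\Sigma^*\Lang$, it also finds the ending positions of all approximate occurrences of $\Lang$ in $W$. Let $M(n)$ be the time needed for the min-plus convolution of two monotone integer arrays whose lengths and entries are $\Order(n)$. It is known that $M(n)=\TOrder(n^{1.5})$ in expectation~\cite{CDXZ}, where $\TOrder$ hides polylogarithmic factors.

\begin{theorem}\label{thm:occ}
For every one-counter language, \OCC{} can be solved in $\Order(M(n)\log n)$ time, and hence in $\TOrder(n^{1.5})$ expected time. A string of the language closest to $W$ can be found within the same bound.
\end{theorem}

The dependence on $M(n)$ is necessary.

\begin{theorem}\label{thm:hard}
There is a one-counter language for which monotone min-plus convolution of size $N$ reduces, in $\Order(N)$ time, to one instance of \OCC{} with $n=\Order(N)$.
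\end{theorem}

In practice, counting usually appears as the repetition operator $E\{a,b\}$ of regular expressions, which stands for between $a$ and $b$ copies of $E$. For instance, the separators in~\cite{Mieno} have the form $\#(\Sigma\{0,k-1\}\#)^*$. An expression is \emph{flat} if no repetition occurs inside another. We write \FRC{} (\textbf{F}lat \textbf{R}epetition \textbf{C}orrection) for the analogue of \OCC{} in which a flat expression is part of the input. Unfolding the repetitions solves it in $\Order(nmk)$ time, where $k$ is the largest finite bound. This is quadratic for $k=\Theta(n)$, even if $m$ is constant. Counting-set algorithms~\cite{Holik,Berglund} avoid the factor $k$ for restricted flat expressions, but they only perform exact matching. Our second algorithm shows that the obstacle of Theorem~\ref{thm:hard} does not arise here.

\begin{theorem}\label{thm:frc}
\FRC{} can be solved deterministically in $\Order(nm^4\log^3(mk))$ time.
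\end{theorem}

Some restriction on nesting is needed. With nested copies of $E\{2\}$, even exact matching has no $n^{2-\varepsilon}\mathrm{poly}(m)$-time algorithm unless the moderate-dimension Orthogonal Vectors conjecture fails~\cite{Nogami}.

We now outline the proofs. The DP table has a column for each position of $W$ and a few rows for each counter value. Far from counter value zero it is invariant under vertical shifts, so an interval of $W$ acts on a column by min-plus convolution. This suggests advancing the high rows by convolution and recursing on the low rows, as is done for lattice paths and for stencil computations with a boundary~\cite{Stencil}. Two difficulties arise. Insertions can move the counter arbitrarily far within one column, so no row is safely far from zero. Moreover, the fast Fourier transform (FFT) does not compute min-plus convolutions efficiently.

One construction removes both difficulties. We allow an inserted cycle to be executed away from the place where it belongs, in the spirit of the classical removal of $\varepsilon$-moves from counter automata~\cite{GGG}. Some optimal alignment then changes the counter by $\Order(1)$ per letter. The same cycles can shift any high counter value at constant cost, so all arrays that we convolve may be given bounded differences.

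Inside a repetition we can say more. Two alignments can exchange their tails at any position of $W$ for a small price, because each can finish its current copy of $E$ by insertions. This makes the tables nearly convex in suitable coordinates. Bringmann and Cassis~\cite{BringmannCassis} convolve two nearly convex arrays in near-linear time. We extend their method to the case where one of the arrays is arbitrary.

\paragraph*{Paper Organization}
Section~\ref{sec:prelim} fixes notation and recalls the quadratic DP. Section~\ref{sec:normal} bounds the counter change per letter. Section~\ref{sec:occ} proves Theorems~\ref{thm:occ} and~\ref{thm:hard}. Section~\ref{sec:frc} proves Theorem~\ref{thm:frc} and depends only on Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Strings}
We write $W[i\dd j)$ for $W[i]\cdots W[j-1]$ and $\varepsilon$ for the empty string. The unit-cost edit distance is $\dE$, and $\dE(U,\Lang)=\min_{V\in\Lang}\dE(U,V)$. All input languages are nonempty. Cutting an alignment gives
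\begin{equation}\label{eq:split}
\dE(U,V_1V_2)=\min_{U=U_1U_2}\bigl(\dE(U_1,V_1)+\dE(U_2,V_2)\bigr).
\end{equation}
Since we report the distances of all prefixes, we may pad $W$ so that $n$ is a power of two. The \emph{dyadic intervals} are obtained from $[0,n)$ by repeated halving. For such an interval $I=[\ell,r)$, we denote its length by $L$ and its left and right halves by $I_1$ and $I_2$.

We use the word RAM, with $n$, $m$ and all repetition bounds fitting in a word. Two polynomials of degree $N$ with coefficients in $\{0,1\}$ can be multiplied in $\Order(N\log N)$ time by FFT.

\paragraph*{Convolutions}
An \emph{array} is a function $\mathbb{Z}\to\mathbb{Z}\cup\{\infty\}$ with finitely many finite entries. Its \emph{window} is the smallest interval containing their indices. Minima and inequalities of arrays are entrywise. The \emph{min-plus convolution} is $(f\otimes g)[z]=\min_t(f[t]+g[z-t])$. An instance is \emph{monotone of size $N$} if both windows have length at most $N$ and both arrays are non-decreasing on their windows, with entries in $[0,\Order(N)]$. Let $M(N)$ be a time bound for such instances. As usual, we assume that $M(N)/N$ is non-decreasing and that $M(\Order(N))=\Order(M(N))$.

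\begin{theorem}[Chi, Duan, Xie and Zhang~\cite{CDXZ}]\label{thm:cdxz}
A monotone min-plus convolution of size $N$ can be computed by a randomized algorithm in $\TOrder(N^{1.5})$ expected time.
\end{theorem}

The bound $\Order(M(N))$ also applies if consecutive entries in each window differ by at most a constant $\lambda$. Indeed, adding $\lambda t$ to entry $t$ and then subtracting the first entry makes such arrays monotone.

\paragraph*{The \OCC{} Problem}
A \emph{one-counter automaton} has a set $Q$ of $s$ states, an initial state $q_0$, a final state $q_f$, and a counter holding a non-negative integer. Each transition is labeled with a letter or with $\varepsilon$. It either adds $-1$, $0$ or $1$ to the counter, or it is a \emph{test}, which is allowed only at counter value $0$ and leaves the counter unchanged. By splitting transitions, we may assume that tests are labeled with $\varepsilon$. A \emph{configuration} $(q,c)$ consists of a state and a counter value. A string is accepted if it labels a sequence of transitions from $(q_0,0)$ to $(q_f,0)$. The automaton may be nondeterministic. It is fixed, so quantities depending only on it are constants. Letters outside its alphabet are treated as one extra letter.

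\begin{problem}[\OCC]
Fix a one-counter language $\Lang$. Given a string $W$ of length $n$, compute $\dE(W[0\dd j),\Lang)$ for all $0\le j\le n$.
\end{problem}

\paragraph*{The \FRC{} Problem}
Expressions are built from $\varepsilon$ and nonempty letter classes, with constant-time membership tests, using concatenation, union, star and repetition. The repetition $E\{a,b\}$, with $0\le a\le b\le\infty$ and $a$ finite, denotes the concatenations of between $a$ and $b$ strings of $E$. We abbreviate $E\{a,a\}$ to $E\{a\}$ and identify an expression with its language. The size $m$ is the number of nodes in the syntax tree. Stars are unrestricted in a flat expression: they may occur both inside and around repetitions.

\begin{problem}[\FRC]
Given a string $W$ of length $n$ and a flat expression $R$ of size $m$ whose finite bounds are at most $k$, where $k\ge2$, compute $\dE(W[0\dd j),R)$ for all $0\le j\le n$.
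\end{problem}

\paragraph*{The Quadratic DP}
We describe correction as a shortest-path problem, following~\cite{WagnerSeiferas}. A \emph{run} on a string $U$ starts at $(q_0,0)$ and consumes $U$ using two kinds of \emph{moves}.
\begin{itemize}
\item A \emph{reading move} consumes the next letter $a$. It either keeps the configuration, at cost $1$, or follows a transition labeled with a letter, at cost $0$ if that letter is $a$ and $1$ otherwise.
\item A \emph{free move} follows a transition and consumes nothing. It costs $0$ if the label is $\varepsilon$ and $1$ otherwise.
\end{itemize}
The run is \emph{accepting} if it ends at $(q_f,0)$. Accepting runs describe the alignments of $U$ with accepted strings, so their minimum cost is $\dE(U,\Lang)$. The quadratic DP has one entry for each position and each relevant configuration.

\section{Bounding the Counter Change per Letter}\label{sec:normal}

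In this section we add moves that leave the optimal cost unchanged but allow a more regular optimal run. Set
\[
P=s!,\qquad D=s^2(P+1),\qquad H=D+P+1 .
\]
For a state $r$, let $\up(r)$ be the least cost of a test-free sequence of free moves from $(r,0)$ to $(r,P)$. Let $\dn(r)$ be the least cost of one from $(r,P)$ to $(r,0)$. Either may be infinite. We will often use the fact that a test-free sequence stays valid when all its counter values are raised by the same amount.

\subsection{Runs with Jumps}

The tests cut a run into \emph{phases}. Every phase of an accepting run begins and ends with counter value $0$. A \emph{relaxed run} may also contain \emph{jumps}, which keep the state and consume nothing.
\begin{itemize}
\item An \emph{upward jump} adds $P$ to the counter. It costs $\up(r)<\infty$, for a state $r$ that occurs at or before the jump in the same phase.
\item A \emph{downward jump} subtracts $P$ from the counter. It costs $\dn(r)<\infty$, for a state $r$ that occurs at or after the jump in the same phase.
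\end{itemize}
The counter must remain non-negative. These definitions are symmetric under time reversal. Reversing the string, the run and all transitions exchanges increments with decrements, $\up$ with $\dn$, and the two kinds of jumps.

\begin{lemma}\label{lem:sound}
The minimum cost of an accepting relaxed run on $U$ is $\dE(U,\Lang)$.
\end{lemma}
\begin{proof}
Every run is a relaxed run. Conversely, take a jump that is paid for through a state $r$. Delete it, and insert the sequence defining $\up(r)$ or $\dn(r)$ at the relevant occurrence of $r$. In both cases the counter rises by $P$ between the two places, and there is no test between them. The result is therefore valid and has the same cost. No state occurrence is lost, so the other jumps remain allowed. Repeating this removes all jumps.
\end{proof}

Consider a test-free sequence of moves, without jumps, that takes the counter from $x$ to $y>x$. For each $v\in[x,y]$, mark the last moment at which the counter equals $v$. The marks appear in increasing order of $v$, and after the mark of $v$ the counter is never below $v$. Among any $s+1$ consecutive marks, two have the same state $r$. We call the part between these two a \emph{loop}. It raises the counter by some $e\in[1,s]$ and never goes below its initial value. Since $e$ divides $P$, following its transitions $P/e$ times by free moves leads from $(r,0)$ to $(r,P)$. In particular, $\up(r)$ is finite.

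\begin{lemma}\label{lem:flex}
Whenever the counter of an accepting relaxed run is at least $s$, the current phase contains an earlier or current state with finite $\up$, and a later or current state with finite $\dn$.
\end{lemma}
\begin{proof}
The first claim is clear if the phase has already used an upward jump. Otherwise, take the part of the phase up to this moment and omit its downward jumps. The remaining moves take the counter from $0$ to at least $s$, so they contain a loop. The second claim follows by time reversal.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $\rho$ be a test-free sequence of free moves from $(p,x)$ to $(q,y)$, where $y\ge x+D$. There is a test-free sequence $\rho'$ of free moves from $(p,x)$ to $(q,y-P)$ that visits the same set of states, such that $\cost(\rho')+\up(r)\le\cost(\rho)$ for one of these states $r$.
\end{lemma}
\begin{proof}
The ranges $[x+is,x+(i+1)s]$, for $0\le i<sP+s$, give $sP+s$ loops with no move in common. For each visited state, fix one visit and set aside the loop that has this visit in its interior, if any. At least $sP$ loops remain, so at least $P$ of them raise the counter by the same amount $e$. Delete $P/e$ of these.

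All states are still visited. Consider a moment after a deleted loop, and let the most recent deleted loop end at the mark of $v$. The counter at this moment was at least $v$, and it has been lowered by at most $v-x$. It is thus still non-negative. Finally, let $r$ be the state of the cheapest deleted loop. Repeating that loop $P/e$ times shows that $\up(r)$ is at most the deleted cost.
\end{proof}

\subsection{Spreading the Jumps}

The reading moves cut a relaxed run on $U$ into $|U|+1$ possibly empty \emph{gaps}.

\begin{lemma}\label{lem:spread}
There is an optimal accepting relaxed run on $U$ in which the first and last counter values of every gap exceed the minimum counter value of that gap by at most $D+P$.
\end{lemma}
\begin{proof}
Consider the optimal accepting relaxed runs in which every gap consists of upward jumps, then free moves, then downward jumps. They exist, because some optimal run has no jumps. Choose one that minimizes the sum, over all reading moves, of the counter values before and after the move.

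Suppose that some gap ends at a value $y$ that exceeds its minimum by more than $D+P$. Since $y>0$, a reading move follows the gap. Let $\rho$ be the sequence of free moves in the gap. It ends at a value of at least $y$.

\emph{Case 1: the gap has an upward jump, and the counter is at least $P$ throughout $\rho$.} Then $\rho$ has no test. Move the last upward jump of the gap to just after the reading move. It is now later in the same phase, so it is allowed at the same cost. The counter on $\rho$ drops by $P$ and stays non-negative.

\emph{Case 2: otherwise.} If the gap has no upward jump, its minimum is attained on $\rho$. If it has one, then $\rho$ goes below $P$. In either case, $\rho$ ends more than $D$ above its own minimum. Its suffix from the last visit to this minimum is test-free. Apply Lemma~\ref{lem:cut} to that suffix, and insert an upward jump of cost $\up(r)$ just after the reading move. The total cost does not increase. The suffix contains no jump and keeps its set of states, so the new jump and all old jumps are allowed.

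In both cases the gap now ends at $y-P\ge1$, so its downward jumps and the reading move remain valid. After the new jump the run is unchanged, and all gaps keep the required form. The sum that we minimized has dropped by $2P$, a contradiction. The choice of the run is invariant under time reversal, so the same argument bounds the first value of each gap.
\end{proof}

\subsection{The Augmented Automaton}

We now make the rules for jumps local. An \emph{augmented state} is a triple $(q,A,B)$ with $A,B\subseteq Q$ and $q\in A\cap B$. The set $A$ records the states seen so far in the phase, and $B$ guesses the states from now until the end of the phase.
\begin{itemize}
\item A move from $p$ to $q$ other than a test leads from $(p,A,B\cup\{p\})$ to $(q,A\cup\{q\},B)$.
\item A test from $p$ to $q$ leads from $(p,A,\{p\})$ to $(q,\{q\},B)$.
\item At $(q,A,B)$, an upward jump costs $\min_{r\in A}\up(r)$ and a downward jump costs $\min_{r\in B}\dn(r)$.
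\end{itemize}
The initial states are the triples $(q_0,\{q_0\},B)$ and the final states are the triples $(q_f,A,\{q_f\})$. In an accepting run, backward induction shows that every guess $B$ is correct. Hence the accepting runs of this automaton are the accepting relaxed runs, with each jump at its cheapest price.

An augmented state is \emph{flexible} if both jumps have finite cost there. Let the integer $\lambda\ge1$ bound all finite jump costs. A \emph{step} is a reading move together with the gap after it. As a reading move changes the counter by at most $1$, and $H\ge s$, Lemmas~\ref{lem:sound}, \ref{lem:flex} and~\ref{lem:spread} give the following.

\begin{lemma}\label{lem:normal}
The minimum cost of an accepting run of the augmented automaton on $U$ is $\dE(U,\Lang)$. It is attained by a run in which:
\begin{enumerate}
\item the first gap ends with counter value at most $H$;
\item a step that starts at counter value $c$ never goes below $c-H$ and ends at a value of at most $c+H$;
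\item every configuration with counter value at least $H$ has a flexible state.
\end{enumerate}
\end{lemma}

\section{One-Counter Languages in $\TOrder(n^{1.5})$ Time}\label{sec:occ}

In the next two subsections, states and runs are those of the augmented automaton.

\subsection{Constructing Tables for Dyadic Intervals}

The algorithm stores the following constants, each with a sequence of moves attaining it.
\begin{itemize}
\item For $c\le H$, the least cost $F_0(q)[c]$ of a gap from an initial state with counter value $0$ to $(q,c)$.
\item For each letter $a$, each $c\le2H$ and each $c'\le c+H$, the least cost of a step on $a$ from $(p,c)$ to $(q,c')$.
\item For each letter $a$, flexible states $p,q$ and $|t|\le H$, the least cost $K_a^\circ(p,q)[t]$ of a test-free step on $a$ from $(p,H)$ to $(q,H+t)$.
\end{itemize}
Thus $K_a^\circ$ is a matrix of arrays, indexed by the flexible states. Let $K_I^\circ$ be the product of the matrices $K_{W[i]}^\circ$, $i\in I$, taken in order, with $\otimes$ as multiplication and $\min$ as addition. Its windows lie in $[-HL,HL]$.

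We will not compute $K_I^\circ$ exactly. For an array $f$, define its \emph{smoothing} by
\[
\overline f[t]=\min_{i\in\mathbb{Z}}\bigl(f[t+iP]+\lambda|i|\bigr).
\]
Smoothing is idempotent, preserves inequalities, commutes with minima, and satisfies $\overline{f\otimes g}=\overline f\otimes\overline g$.

\begin{lemma}\label{lem:smooth}
Given arrays $f,g$ with windows of length $\Order(L)$, we can compute in $\Order(M(L))$ time an array $f\circledast g$ such that $\overline{f\otimes g}\le f\circledast g\le f\otimes g$. Its window lies in the sum of the two windows.
\end{lemma}
\begin{proof}
Let $f'$ be $\overline f$ restricted to the window of $f$. Two linear scans compute it, and $\overline f\le f'\le f$. Define $g'$ likewise and set $f\circledast g=f'\otimes g'$. On each residue class modulo $P$ within its window, $f'$ is either always infinite, or finite with consecutive entries differing by at most $\lambda$. The same holds for $g'$. Thus $P^2$ convolutions of arrays with bounded differences suffice.
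\end{proof}

Set $K_I=K_I^\circ$ if $L=1$. For longer dyadic intervals, set $K_I(p,q)=\min_{p'}K_{I_1}(p,p')\circledast K_{I_2}(p',q)$. By induction, the windows of $K_I$ lie in $[-HL,HL]$ and
\begin{equation}\label{eq:sandwich}
\overline{K_I^\circ(p,q)}\le K_I(p,q)\le K_I^\circ(p,q).
\end{equation}

\subsection{Advancing a Column and Tracing Back}

A \emph{column} $F$ assigns to each state $q$ an array $F(q)$ indexed by counter values. The procedure $\textsc{Advance}(I,F)$ takes a column at the left end of $I=[\ell,r)$ and returns a column at its right end.
\begin{enumerate}
\item Split $F$ into $F_{\mathrm{high}}$, holding the counter values above $2HL$, and $F_{\mathrm{low}}$, holding the rest.
\item For flexible $q$, let $G_{\mathrm{high}}(q)=\min_p F_{\mathrm{high}}(p)\circledast K_I(p,q)$, where $p$ ranges over the flexible states.
\item If $L>1$, let $G_{\mathrm{low}}=\textsc{Advance}(I_2,\textsc{Advance}(I_1,F_{\mathrm{low}}))$. If $L=1$, compute $G_{\mathrm{low}}$ from $F_{\mathrm{low}}$ using the stored step costs, and report $y_r=\min_{q\text{ final}}G_{\mathrm{low}}(q)[0]$.
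\item Return $\min(G_{\mathrm{high}},G_{\mathrm{low}})$.
\end{enumerate}
We read $y_0$ from $F_0$ and call $\textsc{Advance}([0,n),F_0)$.

\paragraph*{Correctness}
We first show that $y_j\ge\dE(W[0\dd j),\Lang)$. By Lemma~\ref{lem:normal}, it suffices to show that every finite entry $F(q)[c]$ of a column at position $j$ is at least the cost of some run on $W[0\dd j)$ ending at $(q,c)$. Only item~2 of the procedure needs an argument. By Lemma~\ref{lem:smooth} and~\eqref{eq:sandwich}, a finite entry $G_{\mathrm{high}}(q)[c']$ has $c'>HL$ and satisfies
\[
G_{\mathrm{high}}(q)[c']\ge F(p)[c]+K_I^\circ(p,q)[t]+\lambda|i|
\]
for some flexible $p$, some $c>2HL$ and some $t,i$ with $c'=c+t+iP$. Extend the run for $F(p)[c]$ by the $L$ test-free steps behind $K_I^\circ(p,q)[t]$. Each of them starts at a counter value of at least $H$, so it is valid. Then make $|i|$ jumps in one direction at the flexible state $q$. They lead from $c+t>0$ to $c'>0$ and cost at most $\lambda|i|$.

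For the opposite inequality, fix $j\ge1$ and the run of Lemma~\ref{lem:normal} on $W[0\dd j)$. Let $(p_i,c_i)$ and $w_i$ be its configuration and cost after the first gap and $i$ steps. Consider a call on $I=[\ell,r)$ with $\ell<j$ and $F(p_\ell)[c_\ell]\le w_\ell$. We claim that if $j\le r$, the call reports $y_j\le w_j$, and otherwise it returns a column $G$ with $G(p_r)[c_r]\le w_r$.

If $c_\ell\le2HL$, the claim follows from the stored step costs when $L=1$, and by induction when $L>1$. If $c_\ell>2HL$, the counter stays above $HL$ during the steps on $I$. Hence $j>r$, these steps contain no test, and all their states are flexible. Each step remains valid when shifted to start at counter value $H$. Therefore $K_I^\circ(p_\ell,p_r)[c_r-c_\ell]\le w_r-w_\ell$, and the upper bounds in Lemma~\ref{lem:smooth} and~\eqref{eq:sandwich} prove the claim. Applying it to the initial call gives $y_j=\dE(W[0\dd j),\Lang)$.

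\paragraph*{Time Complexity}
By induction, a call increases the largest counter value present in its column by at most $HL$. The recursive calls of a call of length $L$ thus receive counter values of at most $2HL+HL/2$. So every call works on arrays of length $\Order(L)$ and spends $\Order(M(L))$ time outside its recursive calls. The same bound holds for computing $K_I$. Each level of intervals costs $\Order(M(n))$, for a total of $\Order(M(n)\log n)$.

To find a closest string, we keep all arrays and trace back from $y_n$. An entry computed for an interval of length $L$ is resolved into its summands by $\Order(1)$ scans of length $\Order(L)$. Each interval is visited $\Order(1)$ times, so this takes $\Order(n\log n)$ time. As in the first part of the correctness proof, we obtain a run made of $n$ stored steps and some extra jumps. There are $\Order(n)$ extra jumps, since each was charged $\lambda\ge1$ and $y_n=\Order(n)$. We remove all jumps as in Lemma~\ref{lem:sound} and output the transition labels. Together with Theorem~\ref{thm:cdxz}, this proves Theorem~\ref{thm:occ}.

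\medskip
Small distances can be found faster. Costs are non-negative, so to detect a distance of at most $d$ we may discard all entries above $d$. Each $\circledast$ can then be replaced by an exact convolution, computed as a product of polynomials of degree $\Order(L(d+1))$. By doubling the threshold, we obtain $d=\dE(W,\Lang)$ deterministically in $\Order(n(d+1)\log^2n)$ time.

\subsection{A Matching Reduction}

Consider the language
\[
\Lang_0=\bigl\{\mathtt{a}^i\,U\,\mathtt{b}^j\,V\,Z : i,j\ge0,\ U\in\{\mathtt{a},\mathtt{A}\}^*,\ V\in\{\mathtt{b},\mathtt{B}\}^*,\ Z\in\{\mathtt{c},\mathtt{C}\}^{i+j}\bigr\}.
\]
A one-counter automaton accepts it by incrementing on $\mathtt{a}^i$ and $\mathtt{b}^j$ and decrementing on $Z$. Fix $X\in\{\mathtt{a},\mathtt{A}\}^*$ and $Y\in\{\mathtt{b},\mathtt{B}\}^*$, and let $\ell=|X|+|Y|$. Let $f[i]$ and $g[j]$ be the numbers of capital letters in $X[0\dd i)$ and $Y[0\dd j)$, and let $h=f\otimes g$.

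\begin{lemma}\label{lem:reduction}
For $0\le z\le\ell$ and $Z\in\{\mathtt{c},\mathtt{C}\}^z$, we have $\dE(XY\mathtt{B}^\ell Z,\Lang_0)=h[z]$.
\end{lemma}
\begin{proof}
For the upper bound, choose $i+j=z$ attaining $h[z]$ and replace the capitals in $X[0\dd i)$ and $Y[0\dd j)$ by small letters.

For the lower bound, take an alignment with a string $\mathtt{a}^iU\mathtt{b}^jVZ'$ of $\Lang_0$. Call the letters of the blocks $\mathtt{a}^i$ and $\mathtt{b}^j$ \emph{counted}. If a counted letter is aligned with a letter of $Z$, then no letter of $\mathtt{B}^\ell$ is matched, and the cost is at least $\ell\ge h[z]$. Assume this does not happen. Let $X[0\dd\alpha)$ and $Y[0\dd\beta)$ be the shortest prefixes containing all letters matched to counted letters. The alignment has three disjoint groups of edits.
\begin{itemize}
\item The $f[\alpha]+g[\beta]$ capitals in these prefixes are deleted or substituted, because they are aligned before $U$ and before $V$, respectively.
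\item At least $i+j-\alpha-\beta$ counted letters are not aligned with a letter of these prefixes. Each comes from an insertion or a substitution.
\item At least $z-i-j$ letters of $Z$ are deleted or substituted.
\end{itemize}
The cost is thus at least $f[\alpha]+g[\beta]+\max(0,z-\alpha-\beta)$. This is at least $h[z]$: we can shorten or extend the two prefixes to total length $z$, and each added letter adds at most one capital.
\end{proof}

We pass from monotone arrays to strings by the usual staircase encoding; see, e.g.,~\cite{ChanLewenstein}. Let $F,G$ be a monotone instance of size $N$, shifted so that both windows start at $0$ and $F[0]=G[0]=0$. Put $X=\mathtt{A}^{F[1]-F[0]}\mathtt{a}\,\mathtt{A}^{F[2]-F[1]}\mathtt{a}\cdots$, and build $Y$ from $G$ in the same way. The shortest prefix of $X$ with $i$ small letters has length $i+F[i]$. Also, $z-h[z]$ is the largest number of small letters in two prefixes of total length $z$. Hence, for every $t$ in the window of $F\otimes G$,
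\[
\min\{z: z-h[z]\ge t\}=\min_{i+j\ge t}\bigl(i+j+F[i]+G[j]\bigr)=t+(F\otimes G)[t].
\]
By Lemma~\ref{lem:reduction}, solving \OCC{} on $XY\mathtt{B}^\ell\mathtt{c}^\ell$ yields $h$, and one scan then yields $F\otimes G$. Since $\ell=\Order(N)$, this proves Theorem~\ref{thm:hard}.

\medskip
The reduction uses the distances of all prefixes. For a single distance we get a weaker statement. Let $|Z|=\ell$, and let $h'[z]$ count the capitals in $Z[0\dd z)$. Then~\eqref{eq:split} and Lemma~\ref{lem:reduction} give
\[
\dE(XY\mathtt{B}^\ell Z,\ \Lang_0\mathtt{c}^*)=h'[\ell]+\min_z\bigl(h[z]-h'[z]\bigr),
\]
because a cut before $Z$ is no better than the cut at $z=0$. So one distance decides whether the convolution $h$ is everywhere at least a given staircase $h'$.

\section{Flat Repetitions in Time Linear in $n$}\label{sec:frc}

We first give the convolution algorithm. We then show that it applies to the tables of one repetition, and finally combine the repetitions of an expression.

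\subsection{Convolution with One Nearly Convex Array}

As in~\cite{BringmannCassis}, we cover the relevant pairs of indices by dyadic squares on which the data is almost linear. Our bound on the number of squares needs no assumption on $f$.

\begin{lemma}\label{lem:conv}
Fix an integer $\Delta\ge1$ and let $N$ be a power of two. Let $f$ be any array with window in $[0,N)$. Let $g$ be an integer function on $(-N,N)$ that exceeds its lower convex hull $\breve g$ by at most $\Delta$. Then the values $h[z]=\min_t(f[t]+g[z-t])$, for $0\le z<N$, can be computed in $\Order(N\log^2N)$ time.
\end{lemma}
\begin{proof}
We may assume that $f$ has a finite entry, and replace its infinite entries in $[0,N)$ by a number too large to attain any minimum. Put $A(t,z)=f[t]+\breve g[z-t]$. The \emph{defect} of a rectangle $[t_1,t_2]\times[z_1,z_2]$ is
\[
A(t_1,z_2)+A(t_2,z_1)-A(t_1,z_1)-A(t_2,z_2).
\]
It is non-negative by convexity. It is additive when a rectangle is cut along a row or a column, so it is monotone under inclusion. In particular, $A$ is a Monge matrix, and the SMAWK algorithm~\cite{SMAWK} finds all column minima of any $\ell\times\ell$ submatrix in $\Order(\ell)$ time. We first compute $h_0[z]=\min_tA(t,z)$ for all $z$.

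A cell $(t,z)$ is \emph{relevant} if $A(t,z)\le h_0[z]+\Delta$. Every cell attaining $h[z]$ is relevant, because $A(t,z)\le h[z]\le h_0[z]+\Delta$. Starting from $[0,N)^2$, we treat a square as follows. If it has no relevant cell, which SMAWK decides, we discard it. If it has one and its defect is at most $2\Delta$, we solve it directly as described below. Otherwise we split it into four.

Consider the squares of side $\ell$ along one anti-diagonal, where $t$ increases as $z$ decreases. Suppose that two of them contain relevant cells $(t_1,z_2)$ and $(t_2,z_1)$, with $t_1<t_2$ and $z_1<z_2$. Then $A(t_1,z_2)\le A(t_2,z_2)+\Delta$ and $A(t_2,z_1)\le A(t_1,z_1)+\Delta$. The rectangle spanned by the two cells thus has defect at most $2\Delta$, and so does every square between them. Hence at most two squares per anti-diagonal are split, and we visit $\Order(N/\ell)$ squares of side $\ell$.

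It remains to solve a square of side $\ell$ and defect at most $2\Delta$ in $\Order(\ell\log(2\ell))$ time. The case $\ell=1$ is trivial. Otherwise, the differences $u=z-t$ range over $[u_0-\ell+1,u_0+\ell-1]$ for some $u_0$. Let $\sigma=\breve g[u_0+1]-\breve g[u_0]$ and $\gamma=\breve g[u_0]-\sigma u_0$. The function $\breve g[u]-\sigma u-\gamma$ is convex and non-negative, and its values at the two ends of the range sum to the defect. Therefore $g[u]-\sigma u\in[\gamma,\gamma+3\Delta]$ throughout the range.

Let $\phi$ be the minimum of $f[t]-\sigma t$ over the rows of the square. A row with $f[t]-\sigma t>\phi+3\Delta$ attains no minimum, so we drop it. For the remaining rows,
\[
f[t]+g[z-t]\in\sigma z+\phi+\gamma+[0,6\Delta].
\]
Given $z$, this integer is determined by its residue modulo $b=6\Delta+1$. We multiply the bivariate polynomials $\sum_t\xi^t\eta^{f[t]\bmod b}$ and $\sum_u\xi^u\eta^{g[u]\bmod b}$, after shifting the exponents of $\xi$ into a range of length $\Order(\ell)$. The coefficient of $\xi^z$ lists the residues that occur for $z$, and so gives the minimum. Summing over all sides $\ell$ proves the bound.
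\end{proof}

\subsection{The Tables of One Repetition}

Fix an expression $E\{k\}$, where $k\ge1$ and $E$ has no repetition. Take Thompson's automaton for $E$~\cite{Thompson}. It has $s\ge2$ states, with $s$ linear in the size of $E$. Every state lies on a path from the initial state $q_0$ to the final state $q_f$, and $q_f$ has no outgoing transition. Let $\delta(p)<s$ be the length of a shortest string leading from $p$ to $q_f$, and let $\mu=\delta(q_0)$.

For a letter $a$, let $\cont_a(p,q)$ be the least edit distance between $a$ and a string leading from $p$ to $q$. It is at most $s$ when finite, and $\cont_a(p,p)\le1$. We define two edges from $p$ to $q$ on $a$.
\begin{itemize}
\item The \emph{continuing edge} has count $0$ and cost $\cont_a(p,q)$. It exists if this cost is finite.
\item The \emph{opening edge} has count $1$ and cost $\delta(p)-\mu+\cont_a(q_0,q)\in[-s,2s]$. It finishes one copy of $E$ and begins another. It exists for \emph{all} $p$ and $q$.
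\end{itemize}
A \emph{path} on $U$ uses one edge for each letter of $U$. Its count and cost are the sums over its edges.

\begin{lemma}\label{lem:paths}
$\dE(U,E\{k\})=k\mu+\min(\cost(\pi)+\delta(q))$, where the minimum is over all states $q$ and all paths $\pi$ on $U$ from $q_f$ to $q$ of count at most $k$.
\end{lemma}
\begin{proof}
By~\eqref{eq:split}, $\dE(U,E\{k\})=\sum_i\dE(U_i,E)$ for some factorization $U=U_1\cdots U_k$. An empty factor contributes $\mu$. For a nonempty factor, use~\eqref{eq:split} to cut a closest string of $E$ into one piece per letter. This gives a path on $U_i$ from $q_f$ to $q_f$, of count $1$ and cost at most $\dE(U_i,E)-\mu$. Concatenating these paths proves ``$\ge$''.

Conversely, the opening edges of a path of count $t\le k$ cut $U$ into $U_0U_1\cdots U_t$. On $U_0$ the path stays at $q_f$ and pays $|U_0|$. Hence $\cost(\pi)+\delta(q)\ge|U_0|+\sum_{i\ge1}(\dE(U_i,E)-\mu)$. Deleting $U_0$, correcting each other factor into $E$, and inserting $k-t$ shortest strings of $E$ proves ``$\le$''.
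\end{proof}

A point $(t,w)\in\mathbb{Z}^2$, read as a count and a cost, \emph{dominates} $(t',w')$ if $t\le t'$ and $w\le w'$. A \emph{front} is a finite set of points, of which we keep only the minimal ones, sorted by count. The \emph{sum} of two fronts consists of the pairwise sums of their points. A front is \emph{$L$-narrow} if its counts differ by at most $L$ and its costs by at most $4sL$.

In this section, $K_I(p,q)$ denotes the front of the paths on $W[\ell\dd r)$ from $p$ to $q$, where $I=[\ell,r)$. This front is nonempty and $L$-narrow. Indeed, every path costs at least $-sL$. Moving to $q$ on the first letter and staying there costs at most $2s+L$. This is possible with count $1$, and also with count $0$ if any path of count $0$ exists. So all minimal points have cost in $[-sL,2s+L]$.

\begin{example}\label{ex:steep}
Let $E=\mathtt{a}^*|\mathtt{b}^*$ and $U=\mathtt{a}^j\mathtt{b}^j\mathtt{a}^j$. The distances of $U$ to $E\{1\}$, $E\{2\}$ and $E\{3\}$ are $j$, $j$ and $0$. The cost can therefore be far from convex as a function of the count.
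\end{example}

We deal with such steep drops by indexing a point $(t,w)$ by $u=st-w$ and using the count as its value. For a nonempty front $g$ and $u\in\mathbb{Z}$, let
\[
g^\flat[u]=\min\{t:\text{a point of $g$ dominates }(t,st-u)\}=\min_{(t,w)\in g}\max\Bigl(t,\Bigl\lceil\frac{u+w}{s}\Bigr\rceil\Bigr).
\]
This function is non-decreasing and satisfies $g^\flat[u+s]\le g^\flat[u]+1$.

\begin{lemma}\label{lem:convex}
Let $g=K_I(p,q)$. On every finite interval, $g^\flat$ exceeds its lower convex hull by at most $9$.
\end{lemma}
\begin{proof}
We show that, for all integers $u_1<u<u_2$,
\begin{equation}\label{eq:exchange}
g^\flat[u]+g^\flat[u_1+u_2-u]\le g^\flat[u_1]+g^\flat[u_2]+9 .
\end{equation}
This suffices. If $u_1$ and $u_2$ are consecutive vertices of the hull, then the hull values at $u$ and $u_1+u_2-u$ sum to $g^\flat[u_1]+g^\flat[u_2]$. The two excesses are then non-negative and sum to at most $9$.

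For $i=1,2$, let $t_i=g^\flat[u_i]$. Write $(t_i,st_i-u_i)$ as the sum of a list of vectors: the $L$ edges of a path that dominates it, followed by copies of $(1,0)$ and $(0,1)$. Pad the two lists to equal length with $(0,0)$. Every vector $(t,w)$ in them has index $st-w\in[-s,2s]$.

Combine the first $j$ vectors of list $1$ with the remaining vectors of list $2$. As $j$ grows, the index of the total goes from $u_2$ to $u_1$, changing by at most $3s$ at a time. For some $j$, the total $(t',w')$ therefore has index $u'\in[u,u+3s)$. The opposite combination has count $t''=t_1+t_2-t'$ and index $u''=u_1+u_2-u'$.

The edges of a combination may fail to form a path, but only if $0<j<L$, and only at edge $j+1$. Replace that edge by the opening edge between the required states. This adds at most $1$ to the count and at most $3s$ to the cost. So a point of $g$ dominates $(t'+1,w'+3s)$, which means that $g^\flat[u'-2s]\le t'+1$. Likewise, $g^\flat[u''-2s]\le t''+1$. It follows that
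\[
g^\flat[u]\le g^\flat[u']\le t'+3,\qquad g^\flat[u_1+u_2-u]\le g^\flat[u''+3s]\le t''+6 .
\]
Adding these inequalities gives~\eqref{eq:exchange}.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $f$ be an $L$-narrow front, and let $g=K_J(p,q)$ with $|J|\le L$. Their sum can be computed in $\Order(sL\log^2(sL))$ time.
\end{lemma}
\begin{proof}
Assume that $f$ is nonempty. Define an array $f'$ by $f'[st-w]=t$ for $(t,w)\in f$. Distinct minimal points have distinct indices, and the indices of each front lie in an interval of length $\Order(sL)$. Compute $h[z]=\min_u(f'[u]+g^\flat[z-u])$ for all $z$ in the sum of these two intervals. One scan tabulates the $\Order(sL)$ values of $g^\flat$ involved. By Lemmas~\ref{lem:conv} and~\ref{lem:convex}, applied after shifting indices, this takes the stated time.

Every point $(h[z],sh[z]-z)$ is dominated by a point of the sum, by the definition of $g^\flat$. Conversely, take $(t,w)\in f$ and $(t',w')\in g$, and let $z$ be the index of their sum. Then $h[z]\le t+t'$, so $(h[z],sh[z]-z)$ dominates $(t+t',w+w')$. We therefore return the minimal points among the $(h[z],sh[z]-z)$.
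\end{proof}

\subsection{Evaluating One Repetition Online}

A repetition may lie inside a star. The cost of entering it can then depend on the cost of leaving it earlier. We must therefore produce each output before receiving the next input, as in online convolution~\cite{FischerStockmeyer}.

\begin{lemma}\label{lem:online}
There is a procedure that, for $j=1,\ldots,n$ in turn, receives $x_{j-1}\in\mathbb{Z}\cup\{\infty\}$ and then returns
\[
y_j=\min_{i<j}\bigl(x_i+\dE(W[i\dd j),E\{k\})\bigr).
\]
Its total running time is $\Order(ns^4\log^3(sk))$.
\end{lemma}
\begin{proof}
A \emph{family} $F$ assigns a front $F(q)$ to each state. We multiply families and matrices of fronts using the sum of fronts as multiplication and union as addition.

For $I=[\ell,r)$, let $G_I(q)$ be the front of all paths from $q_f$ to $q$ on $W[i\dd r)$, for $i\in I$ with $x_i<\infty$, where $x_i$ is added to the cost. The argument used for $K_I$ puts its costs in $\min_{i\in I}x_i+[-sL,2s+L]$, so it is $L$-narrow.

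For a family $F$ at position $\ell$ and for $j>\ell$, let $\out_j(F)$ be the minimum of $w+\cost(\pi)+\delta(q)$. Here $(t,w)\in F(p)$ for some $p$, and $\pi$ is a path on $W[\ell\dd j)$ from $p$ to some $q$, of count at most $k-t$.

To \emph{trim} $F$ for length $L$, first discard all points of count above $k$. Let $w^*$ be the least remaining cost over all states. Discard the points of cost above $w^*+(s+1)L+s$, and raise every count below $k-L$ to $k-L$. All fronts are now $L$-narrow. Trimming preserves $\out_j(F)$ for $\ell<j\le\ell+L$. Indeed, staying at the state of the point of cost $w^*$ gives a value of at most $w^*+L+s$, while a point discarded for its cost gives more. A point of count at most $k-L$ admits every path, both before and after its count is raised.

The procedure $\textsc{Solve}(I,F)$ is called with $\out_j(F)=\out_j(G_{[0,\ell)})$ for all $\ell<j\le r$. It reports $y_j$ for these $j$ and returns $K_I$ and $G_I$.
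\begin{enumerate}
\item Trim $F$ for length $L$.
\item If $L=1$, receive $x_\ell$ and, if it is finite, add $(0,x_\ell)$ to $F(q_f)$. Report $y_r=k\mu+\out_r(F)$, and compute $K_I$ and $G_I$ directly.
\item If $L>1$, call $\textsc{Solve}(I_1,F)$ and then $\textsc{Solve}(I_2,\,F\cdot K_{I_1}\cup G_{I_1})$. Return $K_I=K_{I_1}\cdot K_{I_2}$ and $G_I=G_{I_1}\cdot K_{I_2}\cup G_{I_2}$.
\end{enumerate}
We start with $I=[0,n)$ and empty fronts.

Let $\ell'$ be the midpoint of $I$. Cutting paths at $\ell'$ gives $G_{[0,\ell')}=G_{[0,\ell)}\cdot K_{I_1}\cup G_{I_1}$. It also gives $\out_j(F\cdot K_{I_1})=\out_j(F)$ for every family $F$ at position $\ell$ and every $j>\ell'$. Hence both recursive calls meet the precondition, and the reported values are correct by Lemma~\ref{lem:paths}.

A call with $L=1$ takes $\Order(s^3)$ time, including the shortest-path computation of $\cont_{W[\ell]}$. A call with $1<L\le k^2$ computes $\Order(s^3)$ sums, all covered by Lemma~\ref{lem:sum}. Unions and trimming take time linear in the sizes of the fronts. These calls occupy $\Order(\log(2k))$ levels, each costing $\Order(ns^4\log^2(sk))$.

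In calls with $L>k^2$, we also discard the points of count above $k$ from all fronts of $K$ and $G$. Such points affect no value $\out_j$. Each front then has at most $k+1$ points, and we compute each sum directly in $\Order(k^2)$ time. There are $\Order(n/k^2)$ such calls, so together they take $\Order(ns^3)$ time.
\end{proof}

\subsection{\FRC{} in $\Order(nm^4\log^3(mk))$ Time}

Rewrite $E\{a,b\}$ as $E\{a\}(E|\varepsilon)\{b-a\}$ if $b$ is finite, and as $E\{a\}E^*$ otherwise. Replace $E\{0\}$ by $\varepsilon$. Since $R$ is flat, its size remains $\Order(m)$. Build Thompson's automaton for $R$, treating each repetition as a single transition.

Let $T[j][v]$ be the least edit distance between $W[0\dd j)$ and a string leading from the initial state to $v$. By~\eqref{eq:split}, these values are the distances from the source in the usual alignment graph on pairs $(j,v)$~\cite{MyersMiller}, with the following extra edges. A transition from $v$ to $v'$ labeled $E\{k'\}$ gives, for all $i\le j$, an edge from $(i,v)$ to $(j,v')$ of weight $\dE(W[i\dd j),E\{k'\})$.

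We compute $T$ one column at a time, and run one copy of Lemma~\ref{lem:online} for each repetition, with inputs $x_i=T[i][v]$. Its output $y_j$ accounts for all of its extra edges that enter column $j$ from earlier columns. The ordinary edges from column $j-1$ are relaxed in $\Order(m)$ time. Within column $j$ there are $\Order(m)$ edges, all of non-negative weight, including one of weight $k'\mu$ for each repetition. Dijkstra's algorithm completes the column, after which we pass the next input to each copy. The answers are the entries of $T$ at the final state.

\paragraph*{Time Complexity}
The columns take $\Order(nm\log(2m))$ time. If the repeated subexpressions have automata with $s_1,s_2,\ldots$ states, then $\sum_is_i=\Order(m)$. The copies of Lemma~\ref{lem:online} therefore take $\Order(n\sum_is_i^4\log^3(s_ik))=\Order(nm^4\log^3(mk))$ time in total. This proves Theorem~\ref{thm:frc}.

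\end{document}
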